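\documentclass[aps,prd,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Electroweak Constraints on Flavor-Dependent Effective Theories: The Flat Directions That Survive Running}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In hep-ph/0510125, electroweak data were shown to determine 33 combinations of 37 dimension-6 operators with $[U(2)\times U(1)]^5$ flavor symmetry. Loop effects have since brought in many more operators, and with them more flat directions. We classify the directions that remain flat over a range of energies. We keep the gauge, quartic and top Yukawa couplings and sum all leading logarithms. Of the 111 CP-even operators allowed by the symmetry, exactly three combinations remain flat. The scale dependence of the same 33 quantities therefore determines the other 108. If the $U(2)$ factors are dropped and flavors are resolved, there are 211 operators and exactly 30 such combinations. Two of them modify only Higgs couplings, and the other 28 are hidden by a flavor selection rule. No tuning of coefficients produces any others. We apply the result to the four flat directions of the original analysis and to new physics in the third generation.
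\end{abstract}

\maketitle

\section{Introduction}

Heavy particles beyond the standard model (SM) affect electroweak precision tests (EWPTs) through dimension-6 operators \cite{basis}. Constraints on these operators generalize those on the oblique parameters \cite{PT}. They need to be derived only once and can then be applied to any model. Han and Skiba derived them for flavor-universal operators \cite{HS}. Han \cite{Han} singled out the third generation and obtained a $\chi^2$ distribution for 37 operators. It has four flat directions, along which no observable changes, and Han suggested that models might use them to evade the constraints.

That analysis has been extended in two ways. The first allows general flavor structure at tree level \cite{flavorful}. The second adds loops. The one-loop anomalous dimensions \cite{RGE} have been used in analyses with $U(2)^5$ symmetry \cite{ACIS,deBlas} and in fits that combine different energies \cite{BBH}. Finite one-loop terms \cite{NLO} and two-loop running \cite{twoloop,BGT} are also known. The most complete treatment, by Haisch and Stefanek \cite{HaSt}, covers 211 operators at next-to-leading logarithmic order. All but one of them contribute at that order.

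An operator that is visible by itself can still be hidden in a combination. At one energy this is unavoidable, because there are more operators than observables. Chala, Criado and Spannowsky \cite{CCS} found approximate blind directions at the $Z$ pole, some of which persist after running, and constructed models that generate them. They stress that their list is incomplete. Machado, Renner and Sutherland \cite{MRS} derived flavor selection rules that forbid certain operator mixings.

These results leave a basic question open. Which directions are flat at every energy, and which only through a cancellation at one scale? A direction protected by an unknown symmetry or non-renormalization theorem would be of the first kind. In control theory this is the problem of observability \cite{Kalman}. To our knowledge it has not been solved for EWPTs.

In this article we solve it at leading logarithmic order, for all 211 operators. That selection rules hide some operators follows the reasoning of Ref.~\cite{MRS}. The new result is the converse: apart from two Higgs operators, nothing else is hidden. The theorem determines the rank of the constraints, and we do not perform a new fit. We state and prove it in the next section. Sec.~\ref{sec:app} gives two applications, and Sec.~\ref{sec:summary} summarizes the result and its limits.

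\section{Operators and constraints}

\subsection{Operators}

There are five types of fermions, $X=l,e,q,u,d$. They have $N=2,1,6,3,3$ components and hypercharges $Y=-\frac12,-1,\frac16,\frac23,-\frac13$. The labels $a,b$ run over the 15 species $X_i$. We write $L,\tau,Q,t,b_R$ for the third generation. Let $J_a=\bar a\gamma^\mu a$, and let $J^3_a$, $J^8_a$, $J^{38}_a$ be the currents with $\sigma^I$, $T^A$, $\sigma^IT^A$ inserted. The Higgs currents are $J_h=ih^\dagger\overleftrightarrow{D}h$ and its triplet partner $J_h^3$.

We neglect all Yukawa couplings except $y_t$, as in Ref.~\cite{HaSt}. We consider the CP-even operators that respect the 15 fermion number symmetries, except the combination broken by $y_t$.
\begin{enumerate}
\item Four-fermion operators (177):
\begin{equation}
\tfrac12\sum_{a,b}\left(C_{ab}J_aJ_b+C^3_{ab}J^3_aJ^3_b+C^8_{ab}J^8_aJ^8_b+C^{38}_{ab}J^{38}_aJ^{38}_b\right).
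\end{equation}
The coefficients are symmetric in $a,b$. For $a=b$, Fierz identities leave only $C_{aa}$ and, for quark doublets, $C^3_{aa}$. Our formulas respect these identities, so redundant terms generated by running need not be reduced.
\item Operators modifying gauge-fermion couplings (21):
\begin{equation}
\sum_a\left(C_{ha}J_hJ_a+C^3_{ha}J^3_hJ^3_a\right).
\end{equation}
\item Bosonic operators (9):
\begin{gather}
O_D=|h^\dagger D_\mu h|^2,\quad O_\Box=(h^\dagger h)\Box(h^\dagger h),\quad O_6=(h^\dagger h)^3,\nonumber\\
O_{WB}=h^\dagger\sigma^IhW^I_{\mu\nu}B^{\mu\nu},\quad O_{BB},\ O_{WW},\ O_{GG},\quad O_W,\ O_G.
\end{gather}
Here $O_{BB}=h^\dagger hB_{\mu\nu}B^{\mu\nu}$, and similarly for $O_{WW}$ and $O_{GG}$. The operators $O_W$ and $O_G$ contain three field strengths.
\item Operators flipping the top chirality (4): the operator $O_{th}=(h^\dagger h)\bar Qt\tilde h+{\rm h.c.}$ and the dipoles $O_{tB},O_{tW},O_{tG}$.
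\end{enumerate}
These are the 211 operators of Ref.~\cite{HaSt}. Imposing $U(2)^5$ on the light generations leaves $84+14+9+4=111$ of them. Both sets are closed under running.

We call the following 51 combinations of coefficients \emph{tested}.
\begin{enumerate}
\item $C_D$, $C_{WB}$ and $C_W$.
\item All $C_{ha}$ and $C^3_{ha}$, with two exceptions. The coefficient $C_{ht}$ is omitted, and for $a=Q$ only $C_{hQ}+C^3_{hQ}$ is included.
\item All four-fermion coefficients with an $l_1$ or $e_1$ current, with the following exceptions. The coefficients $C_{l_1t}$ and $C_{e_1t}$ are omitted, and six others enter only through the sums
\begin{equation}
C_{l_1Q}+C^3_{l_1Q},\qquad C_{l_1L}+C^3_{l_1L},\qquad C_{e_1L}+C_{l_1\tau}.
\end{equation}
\end{enumerate}
With $U(2)^5$ imposed, these reduce to the 33 combinations that Ref.~\cite{Han} found to be constrained by data. Without $U(2)^5$, the list assumes that light flavors can be resolved, which present data do only in part \cite{flavorful}.

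\subsection{Flat directions}

A dot denotes $d/d\theta$, where $\theta=\ln(\mu/m_t)/16\pi^2$. The couplings $x_1=g'^2$, $x_2=g^2$, $x_3=g_s^2$ and $y=y_t^2$ obey
\begin{equation}
\dot x_1=\tfrac{41}3x_1^2,\quad \dot x_2=-\tfrac{19}3x_2^2,\quad \dot x_3=-14x_3^2,\quad
\dot y=y\left(9y-\tfrac{17}6x_1-\tfrac92x_2-16x_3\right).
\end{equation}
Let $\theta_*=3/(41x_1(0))$ be the position of the hypercharge Landau pole. The last equation gives $y=y(0)E/[1-9y(0)\int_0^\theta E]$, with $E=\exp[-\int_0^\theta(\frac{17}6x_1+\frac92x_2+16x_3)]$. We assume that the four couplings are positive and that
\begin{equation}
9y(0)\int_0^{\theta_*}E\,d\theta<1.\label{cond}
\end{equation}
This holds in the SM. Keeping only $x_3$ in $E$ bounds the left side by $(9y/2x_3)[1-(1+14x_3\theta_*)^{-1/7}]$, evaluated at $\theta=0$. For $x_1=0.128$, $x_3=1.36$ and $y=0.88$, the bound is $0.87$.

At leading logarithmic order, an experiment at energy $\mu$ measures tree-level combinations of the running coefficients $C(\mu)$. We call a solution of the one-loop renormalization group equations \emph{stably flat} if all tested combinations vanish on some open interval of $\mu$. Its initial values may be tuned in any way.

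To state the result, we define a space $Z$ of four-fermion operators. Take the flavor differences
\begin{equation}
J_{l_2}-J_{L},\quad J_{e_2}-J_{\tau},\quad J_{q_1}-J_{q_2},\quad J_{u_1}-J_{u_2},\quad J_{d_1}-J_{d_2},\quad J_{d_2}-J_{b_R},\label{diff}
\end{equation}
and their triplet and octet versions. There are 20 gauge-invariant products of two differences of distinct types. For a single type, let $J_{ij}=\bar X_i\gamma^\mu X_j$ and define
\begin{equation}
K_{ij}=J_{ii}J_{ii}+J_{jj}J_{jj}-2J_{ii}J_{jj}-2J_{ij}J_{ji}.
\end{equation}
We take $K_{23}$ for $l$ and $e$, $K_{12}$ for $u$, $K_{12}$ with singlet or triplet currents for $q$, and $K_{12},K_{13},K_{23}$ for $d$. These 8 operators and the 20 products span $Z$.

\medskip\noindent
{\bf Theorem.} \emph{Assume Eq.~(\ref{cond}). Among the 211 operators, the stably flat solutions form the 30-dimensional space spanned by $O_6$, $O_{th}$ and $Z$. Among the 111 operators with $[U(2)\times U(1)]^5$ symmetry, they form the 3-dimensional space spanned by}
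\begin{equation}
O_6,\qquad O_{th},\qquad O_{27}=3K^d_{13}+3K^d_{23}-K^d_{12}.
\end{equation}

Before giving the proof, we comment on the result.

First, it extends the $\chi^2$ of Ref.~\cite{Han}, whose quadratic part is a matrix $\mathcal M$ of rank 33. Let $U(\mu,\Lambda)$ be the evolution matrix of the 111 operators, and pad $\mathcal M$ with zeros. If the same combinations are measured at scales $\mu_k$, the quadratic part becomes
\begin{equation}
\mathcal M_{\rm tot}=\sum_kU(\mu_k,\Lambda)^T\mathcal M\,U(\mu_k,\Lambda).
\end{equation}
Its kernel is the intersection of the kernels of its terms. As long as this is larger than the space in the theorem, some further scale reduces it. Hence any interval contains finitely many scales for which $\mathcal M_{\rm tot}$ has rank 108. The corresponding rank without $U(2)^5$ is 181.

Second, $Z$ is flat because of a symmetry. With only $y_t$ retained, the SM is invariant under $SU(2)_l\times SU(2)_e\times SU(2)_q\times SU(2)_u\times SU(3)_d$, acting on the flavors in Eq.~(\ref{diff}). An element of $Z$ transforms as the product of the adjoints of two factors, as a ${\bf5}$ of one $SU(2)$, or as the ${\bf27}$ of $SU(3)_d$. Consider an amplitude with at most one fermion line besides first-generation leptons. It transforms as a singlet or as a single adjoint. It therefore receives no term linear in $Z$ at any loop order.

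Third, higher orders cannot add stably flat directions in perturbation theory. The rank is established by a nonzero determinant. Subleading logarithms correct this determinant by powers of $1/16\pi^2$ at fixed $\theta$, so it remains nonzero as a formal series.

Finally, the theorem could not be read off from the first few logarithms. The terms of order $\ln^0$, $\ln^1$ and $\ln^2$ impose at most $3\times33=99$ conditions, fewer than the 108 required.

\subsection{Renormalization group equations}

We use the one-loop equations of Ref.~\cite{RGE}, rewritten in our basis. The operators $O_6$ and $O_{th}$ feed only into each other, so they can be dropped. The rest split into two sectors that do not mix. One contains classes 1 and 2 together with $O_D$ and $O_\Box$. The other contains the nine operators with field strengths.

For the first sector, define
\begin{align}
p_{ab}&=N_bC_{ab}+\delta_{ab}\left(C+3C^3+\tfrac43C^8+4C^{38}\right)_{aa},\nonumber\\
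v_{ab}&=\tfrac12N_bC^3_{ab}+\tfrac12\delta_{ab}\left(C-C^3+\tfrac43C^8-\tfrac43C^{38}\right)_{aa},
\end{align}
where $v_{ab}$ exists only for doublets. Closing two legs of an operator into a loop produces the \emph{sources}
\begin{align}
P_a&=\tfrac12C_{ha}+\sum_bY_bp_{ab},& P_h&=\tfrac14(C_\Box+C_D)+\sum_bN_bY_bC_{hb},\nonumber\\
V_a&=\tfrac12C^3_{ha}+\sum_bv_{ab},& V_h&=\tfrac14C_\Box+\tfrac12\sum_bN_bC^3_{hb},\nonumber\\
R_a&=C_{ha}+\tfrac16p_{aQ}-\tfrac13p_{at},& R'_a&=C^3_{ha}-\tfrac13v_{aQ}.
\end{align}
For a quark there is also the color source
\begin{equation}
G_a=\tfrac13\sum_bN_bC^8_{ab}+\left(2C+6C^3-\tfrac13C^8-C^{38}\right)_{aa}.
\end{equation}

The Higgs operators obey
\begin{align}
\dot C_{ha}&=\tfrac43x_1\left(Y_aP_h+\tfrac12P_a\right)+6yR_a+\dots,\nonumber\\
\dot C^3_{ha}&=\tfrac23x_2(V_h+V_a)-6x_2C^3_{ha}+6yR'_a+\dots,\label{higgs}\\
\dot C_D&=\tfrac83x_1P_h+6x_1C_\Box+24y(C_{hQ}-C_{ht})+\text{terms}\propto C_D.\nonumber
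\end{align}
The dots occur only for $a=Q,t$. They are linear in $C_D,C_\Box,C_{hQ},C^3_{hQ},C_{ht}$.

The four-fermion coefficients receive three kinds of terms.
\begin{enumerate}
\item Penguin terms:
\begin{equation}
\dot C_{ab}\ni\tfrac43x_1(Y_aP_b+Y_bP_a),\quad \dot C^3_{ab}\ni\tfrac23x_2(V_a+V_b),\quad \dot C^8_{ab}\ni\tfrac23x_3(G_a+G_b).
\end{equation}
\item Exchange terms. Let $\eta=+1$ if $a$ and $b$ have the same chirality, and $\eta=-1$ otherwise. Every coefficient has the diagonal rate $12\eta Y_aY_bx_1$. For two doublets,
\begin{equation}
\dot C\ni9x_2C^3,\qquad \dot C^3\ni x_2(3C-6C^3),
\end{equation}
and likewise for the pair $(C^8,C^{38})$. For two quarks,
\begin{equation}
\dot C\ni\tfrac83\eta x_3C^8,\qquad \dot C^8\ni x_3\left[12\eta C-(9-5\eta)C^8\right],
\end{equation}
and likewise for the pair $(C^3,C^{38})$.
\item Yukawa terms. If $a$ is a lepton, the only ones are
\begin{equation}
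\dot C_{aQ}\ni yR_a,\qquad \dot C_{at}\ni-2yR_a,\qquad \dot C^3_{aQ}\ni-yR'_a.
\end{equation}
For four quarks we need only their form. They are $y$ times a constant matrix, and they vanish on operators without a $Q$, $t$ or Higgs current.
\end{enumerate}

For the second sector, let $D_B=y_tC_{tB}/g'$, $D_W=y_tC_{tW}/g$ and $D_G=y_tC_{tG}/g_s$. When $C_{WB}=C_W=0$, we have $\dot C_{WB}=2gg'F$, where
\begin{equation}
F=C_{BB}+C_{WW}+3D_B+5D_W.
\end{equation}
The other equations are then
\begin{align}
\dot C_{BB}&=(12\lambda+\tfrac{85}6x_1+\dots)C_{BB}-10x_1D_B,\nonumber\\
\dot C_{WW}&=(12\lambda-\tfrac32x_1+\dots)C_{WW}-6x_2D_W,\nonumber\\
\dot C_{GG}&=(12\lambda-\tfrac32x_1+\dots)C_{GG}-4x_3D_G,\qquad\dot C_G=15x_3C_G,\nonumber\\
\dot D_B&=(\tfrac49x_1+\dots)D_B+\tfrac{40}9x_3D_G-\tfrac12x_2D_W-\tfrac53yC_{BB},\label{dip}\\
\dot D_W&=(-\tfrac{35}{18}x_1+\dots)D_W+\tfrac83x_3D_G-\tfrac16x_1D_B-yC_{WW},\nonumber\\
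\dot D_G&=(-\tfrac{35}{18}x_1+\dots)D_G+6x_2D_W+\tfrac{10}3x_1D_B-4yC_{GG}+9g_syC_G.\nonumber
\end{align}
Here the dots are linear in $x_2,x_3,y$, and the Higgs quartic term is $\lambda(h^\dagger h)^2$.

\subsection{Proof of the theorem}

All sources vanish on $Z$, because its flavor tensors are traceless. The exchange terms act only on gauge indices and so preserve $Z$, and there are no Yukawa terms. Since $Z$ has no tested component, it is stably flat. It remains to show that a stably flat solution has no other part besides $O_6$ and $O_{th}$.

\paragraph*{Step 1: Higgs currents and first-generation leptons.}
In this step $l$ and $e$ stand for $l_1$ and $e_1$. Every tested combination has zero derivative. From $\dot C_{ee}=0$ we get $P_e=0$. Then $\dot C_{ea}=0$ gives $P_a=0$ for $a\ne L,Q,t$, and $\dot C_{ll}=0$ gives $V_l=0$. The coefficients $C_{eL}$ and $C_{l\tau}$ have the same exchange rate, so the derivative of their sum gives $P_L=0$.

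Put $c=C_{et}$. The equations $\dot C_{he}=\dot C_{hl}=0$ imply $R_l=R_e/2$. This condition and $P_e=V_l=P_l=0$ read
\begin{gather}
C_{lQ}-C_{lt}=-\tfrac12c,\qquad C_{eL}=2c,\qquad C^3_{lL}+3C^3_{lQ}=0,\nonumber\\
-C_{lL}-C_{l\tau}+C_{lQ}+2C_{lt}=0.
\end{gather}
Together with the three tested sums, they give
\begin{equation}
C_{eL}=-C_{l\tau}=2c,\quad C_{lL}=-C^3_{lL}=\tfrac32c,\quad C_{lQ}=-C^3_{lQ}=-\tfrac12c,\quad C_{lt}=0.
\end{equation}
The equation for $C_{eL}$ now says $\dot c=-6x_1c$. The equation for $C_{lL}$ says $\dot c=(3x_1-9x_2)c$. Since $x_1-x_2$ has at most one zero, $c=0$.

Thus every coefficient with an $l$ or $e$ current vanishes. Their derivatives give $P_a=V_a=0$ for all $a$, and also $P_h=V_h=0$. With $C^3_{hQ}=-C_{hQ}$, the last two conditions give $C_\Box=12C_{hQ}$ and $C_{ht}=-2C_{hQ}$. Therefore
\begin{equation}
0=\dot C_D=72(x_1+y)C_{hQ},
\end{equation}
and all Higgs operators in this sector vanish. Eq.~(\ref{higgs}) then gives
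\begin{equation}
P_a=V_a=R_a=R'_a=0\quad\text{for all }a.\label{sources}
\end{equation}

\paragraph*{Step 2: Separating the four-fermion operators by type.}
By Eq.~(\ref{sources}), coefficients with a lepton current evolve by exchange terms alone. The four-quark coefficients form a closed system with exchange, gluon penguin and Yukawa terms. Solutions of these equations are analytic for $\theta<\theta_*$, so Eq.~(\ref{sources}) holds all the way to the Landau pole. We use the pole only as a point about which to expand.

Let $s=\theta_*-\theta$, so that $x_1=3/(41s)$. The couplings $x_2$ and $x_3$ are analytic and positive at $s=0$. By Eq.~(\ref{cond}), $y$ is $s^{17/82}$ times a convergent series in $s$ and $s^{99/82}$.

Group the operators into blocks $(X,X')$ according to the types of their two currents. The hypercharge rate in a block is $n/(41s)$, where
\begin{equation}
n=z_Xz_{X'},\qquad (z_l,z_e,z_q,z_u,z_d)=(3,-6,-1,4,-2).
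\end{equation}
A block containing a lepton evolves as $s^{-n/41}$ times an analytic function, whose value at $s=0$ we call $\hat C$.

The six quark blocks have $n=1,-4,2,16,-8,4$. They form a system with a regular singular point in the variable $s^{1/82}$. These values of $n$ differ by at most 24, so the Frobenius recursion has no resonance. The general solution is
\begin{equation}
C=\sum_{\rm blocks}s^{-n/41}\left[\hat C+s\,\hat C'+s^{99/82}\hat C''+O(s^2)\right],\label{frob}
\end{equation}
where each $\hat C$ is an arbitrary vector in its block. To obtain $-\hat C'$, apply the $x_2$ and $x_3$ terms at $s=0$ to $\hat C$. Then multiply the component in a block with index $n'$ by
\begin{equation}
\kappa=\frac{41}{41+n'-n}.
\end{equation}

Now insert these expansions into Eq.~(\ref{sources}). For a lepton $a$, the five relevant values of $n$ are distinct modulo 41, so the blocks cannot cancel each other.

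For a quark $a$, the twelve powers $s^{-n/41}$ and $s^{1-n/41}$ from the quark blocks are distinct. Their exponents are at most $49/41$, whereas the remainder is $O(s^{66/41})$. The $\hat C''$ terms have exponents that are odd multiples of $1/82$. The two semileptonic blocks that contribute have $n=(-3,6)$, $(12,-24)$ or $(-6,12)$, for $a$ of type $q$, $u$ or $d$. None of these is congruent modulo 41 to its partner or to a quark value.

It follows that Eq.~(\ref{sources}) holds separately for every $\hat C$, and for the $\hat C'$ of every quark block. For $\hat C$ in the block $(X,X')$ and any $a\in X$, this means
\begin{equation}
\sum_{b\in X'}p_{ab}=\sum_{b\in X'}v_{ab}=0,\qquad p_{aQ}=v_{aQ}=0\ \ (X'=q),\qquad p_{at}=0\ \ (X'=u).\label{zero}
\end{equation}
The same holds with $X$ and $X'$ interchanged.

\paragraph*{Step 3: Each $\hat C$ lies in $Z$.}
We drop the hats and treat the blocks in turn.

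\emph{Distinct types.} By Eq.~(\ref{zero}), the color-singlet coefficients have zero row and column sums, and no $Q$ or $t$ entries. By Step 1 they have no $l_1$ or $e_1$ entries. They therefore lie in $Z$.

For two quark types we must also treat the octets. The vector $\hat C'$ contains singlets generated by gluon exchange. It also contains a term $C^8_{aa}\propto G_a$ generated by the penguin. For $a\in X$, its contribution to $P_a$ is proportional to
\begin{equation}
\left(8\eta Y_{X'}+\tfrac{16}9\kappa Y_X\right)G_a.
\end{equation}
Here $n'=z_X^2$, which gives $0<\kappa\le41/40$. Since $|Y_X/Y_{X'}|\le4$, the bracket is nonzero. Hence $G_a=0$, which says that the octet row and column sums vanish. The condition $R_a=0$ on $\hat C'$ then removes the $Q$ and $t$ entries. So the octets lie in $Z$ as well.

\emph{Two leptons of the same type.} For type $e$, Eq.~(\ref{zero}) reads $2C_{22}+C_{23}=2C_{33}+C_{23}=0$. For type $l$ it reads $3C_{ii}+2C_{23}=C_{ii}+2C^3_{23}=0$ for $i=2,3$. In each case the only solution is $K_{23}$.

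\emph{Two quarks of the same type.} The $x_2$ terms give $\dot p_{ab}=18x_2v_{ab}$ and $\dot v_{ab}=x_2(\frac32p_{ab}-6v_{ab})$. They therefore preserve Eq.~(\ref{zero}). The $x_3$ terms give
\begin{equation}
\sum_b\dot p_{ab}=\left(8+\tfrac{16}9\right)x_3G_a,
\end{equation}
where the two contributions come from exchange and from the penguin. Thus $G_a=0$.

For types $u$ and $q$, Eq.~(\ref{zero}) removes all color singlets with a $t$ or $Q$ current, including the operators with four such fields. The conditions $R_a=R'_a=0$ on $\hat C'$ remove the corresponding octets. Only flavors 1 and 2 remain.

For types $u$ and $d$ we are left with
\begin{equation}
4C_{ii}+3\sum_{j\ne i}C_{ij}=0,\qquad 2C_{ii}+\sum_{j\neq i}C^8_{ij}=0.
\end{equation}
These imply $\sum_{j\ne i}(3C_{ij}-2C^8_{ij})=0$ for every $i$. With two or three flavors, this forces $3C_{ij}=2C^8_{ij}$ for each pair. The solutions are spanned by the $K_{ij}$.

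For type $q$, we use Eq.~(\ref{zero}), $G_a=0$, and the condition $V_a=0$ on $\hat C'$. For $i=1,2$ they give
\begin{align}
6C_{12}&=-7C_{ii}-3C^3_{ii},& 6C^3_{12}&=-C_{ii}-5C^3_{ii},\nonumber\\
C^8_{12}&=-C_{ii}-3C^3_{ii},& C^{38}_{12}&=-C_{ii}+C^3_{ii}.
\end{align}
The solution space is two-dimensional, and is spanned by the two versions of $K_{12}$.

A solution is determined by its vectors $\hat C$. The stably flat solutions in this sector therefore have dimension at most $\dim Z$, and so they coincide with $Z$.

\paragraph*{Step 4: Operators with field strengths.}
We must show that $F\equiv0$ forces the seven coefficients in Eq.~(\ref{dip}) to vanish. The quartic coupling obeys
\begin{equation}
\dot\lambda=24\lambda^2+(12y-9x_2-3x_1)\lambda-6y^2+\tfrac38(x_1^2+2x_1x_2+3x_2^2).
\end{equation}
The substitution $\lambda=-\dot w/(24w)$ turns this into a linear equation with a regular singular point at $s=0$. Its exponents are $(25\pm4\sqrt{34})/41$. Hence, up to positive powers of $s$,
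\begin{equation}
12\lambda/x_1\to\rho=\tfrac16(25\pm4\sqrt{34}).
\end{equation}
For either sign, $\rho$ is irrational and $0<\rho<9$. If $\lambda$ has poles before $\theta_*$, we continue around them in the complex plane, which preserves $F\equiv0$.

Define $j=x_3D_G/x_1$, $k=x_3yC_{GG}/x_1^2$ and $m=g_sx_3yC_G/x_1^2$. Let a prime denote the derivative with respect to $\int x_1d\theta$. Up to matrix entries that vanish as positive powers of $s$, Eq.~(\ref{dip}) becomes
\begin{align}
C_{BB}'&=(\rho+\tfrac{85}6)C_{BB}-10D_B,& C_{WW}'&=(\rho-\tfrac32)C_{WW},\nonumber\\
D_B'&=\tfrac49D_B+\tfrac{40}9j,& D_W'&=-\tfrac{35}{18}D_W-\tfrac16D_B+\tfrac83j,\nonumber\\
j'&=-\tfrac{281}{18}j-4k+9m,& k'&=(\rho-\tfrac{95}3)k,\qquad m'=-\tfrac{181}6m.
\end{align}
This constant matrix is triangular, with seven distinct real eigenvalues. The neglected entries are integrable in $\int x_1d\theta$. By Levinson's theorem \cite{CL}, every nonzero solution is asymptotic to an eigenvector times its exponential. It therefore suffices to check that $F\neq0$ on each eigenvector.

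Three eigenvectors lie along $C_{BB}$, $C_{WW}$ and $D_W$, and clearly have $F\ne0$. The eigenvector with eigenvalue $\frac49$ has $D_B=1$, $D_W=-\frac3{43}$, $C_{BB}>0$ and $C_{WW}=0$, so $F>0$. The remaining three have eigenvalues $\nu<-2$, with $C_{WW}=0$ and $j\ne0$. For these,
\begin{equation}
D_B=-\frac{\frac{40}9j}{\frac49-\nu},\qquad
D_W=-\frac{\frac83j-\frac16D_B}{-\frac{35}{18}-\nu},\qquad
C_{BB}=\frac{10D_B}{\rho+\frac{85}6-\nu}.
\end{equation}
All three have the sign of $-j$, so again $F\ne0$. This proves the first statement of the theorem.

\paragraph*{Step 5: Imposing $U(2)^5$.}
A $U(2)^5$-invariant operator with no first-generation lepton has no second-generation lepton either. If it lies in $Z$, it then has no lepton at all. The elements of $Z$ that contain $q$ or $u$ are not $SU(2)$ singlets. What remains is the ${\bf27}$ of $SU(3)_d$, whose only $SU(2)$ singlet is $O_{27}$. This completes the proof.

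\section{Applications}
\label{sec:app}

\subsection{The four flat directions of Ref.~\cite{Han}}

For $i=1,2$, the tree-level flat space of Ref.~\cite{Han} is
\begin{gather}
C_{e_iL}=-C_{l_i\tau}=\alpha,\qquad C_{l_iL}=-C^3_{l_iL}=\beta,\nonumber\\
C_{l_iQ}=-C^3_{l_iQ}=\gamma,\qquad C_{hQ}=-C^3_{hQ}=\delta.
\end{gather}
It is known that running makes top operators of this kind visible \cite{ACIS,CCS}. Here four tested coefficients suffice to separate all four directions:
\begin{align}
\dot C_{e_1e_1}&=\tfrac83x_1\alpha,& \dot C_{l_1l_2}&=-\tfrac43x_1(\alpha-\beta+\gamma),\nonumber\\
\dot C^3_{l_1l_2}&=-\tfrac43x_2(\beta+3\gamma),& \dot C_D&=\left(24y+\tfrac83x_1\right)\delta.
\end{align}
This map is invertible, so every combination produces a signal at the first logarithm.

The theorem also rules out any attempt to repair these directions. None of them lies in the span of $O_6$, $O_{th}$ and $Z$. A model in which any of $\alpha,\beta,\gamma,\delta$ is nonzero at $\Lambda$ cannot be made stably flat by adjusting the other coefficients. Its signal can be canceled only at isolated energies.

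\subsection{New physics in the third generation}

The models of Ref.~\cite{CCS} generate four-fermion operators that contain only third-generation fields. Every nonzero element of $Z$ contains a light fermion. Hence none of their blind directions is stably flat, and neither is any other combination of these operators.

One logarithm is not enough to see this. Consider the ten third-generation four-fermion operators that contain a lepton current. The first derivatives of all tested combinations vanish precisely when
\begin{equation}
P_\tau=P_L=P_Q=P_{b_R}=V_L=R_\tau=R_L=R'_L=0.
\end{equation}
These eight conditions leave the two-parameter family
\begin{equation}
(J_\tau-J_L)\left[A(J_Q+J_t)+BJ_{b_R}\right]+(3A-B)\left(\tfrac12J_\tau J_\tau-J_LJ_\tau\right).
\end{equation}
It is invisible at tree level and at the first logarithm, for any values of the SM couplings.

All sources vanish at $\Lambda$, so the first derivatives consist of exchange terms alone. Inserting them into the sources gives $\dot V_L=-9x_2A$, $\dot R'_L=3x_2A$ and $\dot P_\tau=26x_1(B-4A)$. Therefore
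\begin{equation}
\ddot C^3_{hL}=6x_2(3y-x_2)A,\qquad \ddot C_{e_1\tau}=-\tfrac{104}3x_1^2(B-4A).
\end{equation}
The signals at $\mu$ are these expressions times $\frac12[\ln(\Lambda/\mu)/16\pi^2]^2$. The $W\tau\nu$ coupling thus determines $A$, and $e^+e^-\to\tau^+\tau^-$ then determines $B$.

\section{Summary and discussion}
\label{sec:summary}

We have classified the flat directions of EWPTs that survive leading logarithmic running. With $[U(2)\times U(1)]^5$ symmetry, the 33 combinations constrained in Ref.~\cite{Han} determine, through their scale dependence, 108 of the 111 coefficients. Without the $U(2)$ factors, their flavor-resolved versions determine 181 of 211. The proof holds at the measured SM couplings and allows arbitrary cancellations among operators.

The exceptions are $O_6$, $O_{th}$ and the operators hidden by the flavor symmetry of the SM. Taken alone, $O_{th}$ becomes visible at next-to-leading logarithmic order \cite{BGT,HaSt}, and $O_6$ one order later \cite{HaSt}. We have not determined whether other operators can compensate for these two effects. The symmetry that protects $Z$ is broken by the light Yukawa couplings, which we have neglected.

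The theorem does not imply strong numerical bounds. A fit at a single scale retains its flat directions, since running only rotates them. Some of the signals identified here first appear at high loop order and are far below present precision. What the result shows is that, within these operator sets, no further symmetry or non-renormalization theorem can hide new physics from EWPTs. Any other model that escapes them does so because its effects are small, or because they cancel at the particular energies that have been probed.

\end{document}
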